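\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Renewal Contact Processes: extinction by a first moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontes, Mountford, Ungaretti and Vares proved that the Renewal Contact Process
on $\ZZ^d$ has a positive critical value when $t\exp[\theta(\ln t)^{1/2}]$ is
integrable at infinity under the interarrival law for some
$\theta>4\sqrt{d\ln 2}$. We give a short, self-contained proof that uses
neither crossing events nor decoupling. The infection is covered by a chain of
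distinct sticks, the chain is repeatedly cut in two, and a union bound
finishes the argument. The proof also gives more: $\theta=\sqrt{8d\ln 2}$ is
enough.
\end{abstract}

\noindent
\emph{Keywords:} contact process, renewal process, first moment method.\\
\emph{MSC 2020:} 60K35, 60K05, 82B43.

\section{Introduction}
\label{sec:introduction}

This note is about the extinction theorem of Fontes, Mountford, Ungaretti and
Vares~\cite{FMUV} for the Renewal Contact Process. The model, written
RCP($\mu$), was introduced in~\cite{FMMV,FMV}. It is the variant of Harris'
contact process~\cite{H} in which the times between possible recoveries of an
individual have a general law $\mu$ on $[0,\infty)$, with $\mu(\{0\})<1$.

Each site $x\in\ZZ^d$ carries a renewal process
$0=T^x_0\le T^x_1\le\cdots$ with interarrival law $\mu$, and the points
$(x,T^x_i)$, $i\ge1$, are the \emph{cure marks}. Each ordered pair of
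neighbours $(y,x)$ carries a Poisson process of rate $\lambda$, whose points
are the \emph{arrows} from $y$ to $x$. All these processes are independent. An
\emph{infection path} is a c\`adl\`ag function $\gamma:[0,t]\to\ZZ^d$ that
jumps only along arrows and whose graph contains no cure mark. The infection
started at the origin survives, an event denoted by $\{\tau^0=\infty\}$, if
for every $t$ there is such a path with $\gamma(0)=0$. The critical value is
\begin{equation*}
\lambda_c(\mu):=\inf\{\lambda:\ \PP(\tau^0=\infty)>0\}.
\end{equation*}

\begin{teo}
\label{teo:main}
Let $d\ge1$ and suppose that
\begin{equation}
\label{eq:moment}
\int_1^\infty t\exp\bigl[\theta(\ln t)^{1/2}\bigr]\,\mu(\mathrm dt)<\infty
\qquad\text{for }\theta=\sqrt{8d\ln2}.
\end{equation}
Then $\lambda_c(\mu)>0$. This applies to every $\mu$ with a finite moment of
some order $\alpha>1$.
\end{teo}

Theorem~1.1 of~\cite{FMUV} assumes that the integral is finite for some
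$\theta>4\sqrt{d\ln2}$, and it is quoted in~\cite{HUVV} with
$\theta>\sqrt{8d\ln2}$. Theorem~\ref{teo:main} implies both statements.

The proof is given in Section~\ref{sec:extinction}. We attach a vertical
\emph{stick} to each arrow and to each long renewal interval, so that survival
produces an infinite chain of distinct sticks. A large chain either contains a
very long stick, or can be cut into two fairly large chains that start at the
same point and have no stick in common. Repeating the cut, we extract a set of
sticks that we call a \emph{witness}. The expected number of witnesses present
tends to zero with the scale.

We now compare this with earlier proofs. In~\cite{FMV}, a branching argument
gives $\lambda_c(\mu)>0$ under a finite second moment. For $d=1$, crossing
estimates and the FKG inequality reduce this to a moment of order $\alpha>1$,
provided $\mu$ has a decreasing hazard rate. The proof in~\cite{FMUV} removes
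the restrictions on the dimension and on the hazard rate by a renormalization
of temporal and spatial half-crossings of boxes. Hil\'ario, Ungaretti, Valesin
and Vares~\cite{HUVV} recast that scheme in terms of hierarchies of boxes, and
recent work on related models~\cite{BHO,Gr} also follows it.

In the scheme of~\cite{FMUV,HUVV}, a crossing must yield two smaller crossings
that are \emph{separated}, in space or in time. This takes one geometric lemma
for each kind of crossing. Separation in time does not give independence, so
\cite{FMUV} also uses suprema over the starting points of the renewal
processes, a uniform overshoot estimate from the key renewal theorem, and a
decoupling step. All of these steps disappear here, because our two pieces
need only consist of \emph{different sticks}. They may be entangled in any
way. The better constant has the same origin. The two crossings
in~\cite{FMUV} are located separately, which costs the square of the ratio of
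successive time scales. Our two pieces start at one point, which costs only
the first power.

We end the introduction with credits and related papers. From~\cite{FMUV} we
keep the scales, $2^n$ in space and roughly $e^{cn^2}$ in time, and the idea
of a quadratic recurrence whose error term comes from long renewal intervals.
Gou\'er\'e~\cite{Go} used a recurrence of this type for Boolean percolation.
Unoriented percolation of renewal intervals already appears in~\cite{FMV}. Our
witnesses are relatives of the embedded binary trees of~\cite{Sz,R,HUVV}.
Replacing separation by disjointness is the idea behind the van den
Berg--Kesten inequality~\cite{BK}. We avoid that inequality by estimating the
total weight of a family of witnesses, as in Talagrand's notion of a small
class of sets~\cite{T}. As for survival, heavy tails giving $\lambda_c(\mu)=0$
are treated in~\cite{FMMV,FMUV}, and conditions for $\lambda_c(\mu)<\infty$
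in~\cite{SV,CL}. The contour argument of~\cite{CL} also rests on a product
bound obtained from the renewal property.

\section{Extinction}
\label{sec:extinction}

\subsection{Sticks and chains}
\label{sub:sticks}

Fix a time unit $h\ge3$, to be chosen in Lemma~\ref{lema:small}. Put
$J_k:=[kh,(k+1)h)$ and $I:=[-\frac12,\frac12]^d$. A \emph{stick} of
\emph{length} $m$ is a set
\begin{equation*}
S(x,k,m):=(x+I)\times[k,k+m]\subset\RR^{d+1},
\qquad x\in\ZZ^d,\quad k\in\ZZ,\quad m\in\{2,3,\dots\}.
\end{equation*}
The last coordinate represents time in units of $h$. A \emph{chain} is a
sequence of distinct sticks in which consecutive sticks intersect. It
\emph{starts in} a set $Q$ if its first stick meets $Q$. These objects are
deterministic. Randomness enters through the next definition.

\begin{defi}[Open sticks]
\label{defi:open}
The stick $S(x,k,2)$ is \emph{open} if some arrow points to $x$ at a time in
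$J_k$. For $m\ge3$, the stick $S(x,k,m)$ is \emph{open} if there is $i\ge0$
with
\begin{equation*}
T^x_i\in J_k\qquad\text{and}\qquad T^x_{i+1}-T^x_i\in J_{m-2}.
\end{equation*}
\end{defi}

In the second case $T^x_{i+1}\ge(k+1)h$, so $i$ is the last index with
$T^x_i\in J_k$. Hence each pair $(x,k)$ has at most one open stick with
$m\ge3$. Since no stick with $k<0$ is open, a bounded set meets only finitely
many open sticks.

\begin{lema}[Covering]
\label{lema:cover}
On $\{\tau^0=\infty\}$ there is an infinite chain of open sticks that starts
in $S_*:=I\times[0,1]$.
\end{lema}

\begin{proof}
Let $\gamma:[0,t_*]\to\ZZ^d$ be an infection path from the origin. Fix
$t\in[0,t_*]$ and put $x:=\gamma(t)$. We check that the slice
$(x+I)\times\{t/h\}$ lies in $S_*$ or in an open stick.
\begin{itemize}
\item If $\gamma$ jumps during $(t-h,t]$, its last such jump follows an arrow
    to $x$, at a time in some $J_k$. Then $k\le t/h<k+2$, and $S(x,k,2)$ is
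    open.
\item If there is no such jump and $t\ge h$, then $x$ has no cure mark in
    $[t-h,t]$. So $T^x_i\le t-h$ and $t<T^x_{i+1}$ for some $i\ge0$. This
    renewal interval opens a stick $S(x,k,m)$ with $m\ge3$, and
    $k\le t/h<T^x_{i+1}/h<(k+1)+(m-1)$.
\item If there is no such jump and $t<h$, then $x=0$ and the slice lies in
    $S_*$.
\end{itemize}
The closure of the union of these slices is compact and connected, because
the cubes of neighbouring sites share a face. It is covered by $S_*$ and
finitely many open sticks, all of which are closed sets. So, in the
intersection graph of $S_*$ and the open sticks, the component of $S_*$
reaches height $t_*/h$. On $\{\tau^0=\infty\}$ we can take $t_*$ arbitrarily
large, and this component is infinite. Being locally finite, it contains an
infinite self-avoiding path from $S_*$.
\end{proof}

\subsection{The moment condition}
\label{sub:moment}

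Let $U(h):=\sum_{i\ge0}\mu^{*i}([0,h))$ be the expected number of renewals
before time $h$, and set
\begin{equation*}
p_2:=2d\lambda h,\qquad p_m:=U(h)\,\mu(J_{m-2})\quad\text{for }m\ge3.
\end{equation*}
A stick of length $m$ has \emph{weight} $p_m$. The weight $w(W)$ of a finite
set $W$ of sticks is the product of the weights of its elements.

\begin{lema}[Product bound]
\label{lema:product}
For every finite set $W$ of sticks,
$\PP(\text{all sticks of $W$ are open})\le w(W)$.
\end{lema}

\begin{proof}
Distinct sticks of length $2$ depend on disjoint sets of arrows. They are
open independently of each other and of the renewals, each with probability at
most $p_2$. Renewals at different sites are also independent. It therefore
suffices to treat distinct sticks $S(x,k_j,m_j)$, $1\le j\le r$, at a single
site and with all $m_j\ge3$. We may assume $k_1<\dots<k_r$, since two of them
with the same $k$ cannot both be open.

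Drop the superscript $x$ and consider the stopping time
$\sigma:=\min\{i:T_i\ge k_rh\}$. The states of the first $r-1$ sticks are
determined by $T_0,\dots,T_\sigma$. If the last stick is open, then for some
$i\ge0$
\begin{equation*}
T_{\sigma+i}-T_\sigma<h\qquad\text{and}\qquad
T_{\sigma+i+1}-T_{\sigma+i}\in J_{m_r-2}.
\end{equation*}
Given $T_0,\dots,T_\sigma$, the later increments are i.i.d.\ with law $\mu$.
Summing over $i$, the last stick is open with conditional probability at most
$U(h)\mu(J_{m_r-2})=p_{m_r}$. Induction on $r$ completes the proof.
\end{proof}

For $t\ge1$, define the increasing function
\begin{equation*}
f(t):=\exp\bigl[(8d\ln2\cdot\ln t)^{1/2}\bigr]=2^{\sqrt{8d\log_2t}}\ge1.
\end{equation*}
Hypothesis~\eqref{eq:moment} reads $\int_1^\infty tf(t)\,\mu(\mathrm dt)<\infty$.
It is used only in the following lemma.

\begin{lema}[Small weights]
\label{lema:small}
Assume~\eqref{eq:moment} and let $\varepsilon>0$. There are $h\ge3$ and
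$\lambda_0>0$ such that, for all $\lambda\le\lambda_0$,
\begin{equation}
\label{eq:small}
\sum_{m\ge2}mf(m)\,p_m\le\varepsilon.
\end{equation}
\end{lema}

\begin{proof}
Choose $\delta>0$ with $q:=\mu([\delta,\infty))>0$. A renewal process has
reached $h$ once it has made $\lceil h/\delta\rceil$ steps of size at least
$\delta$. Thus $U(h)\le\lceil h/\delta\rceil/q\le C_\mu h$ for all $h\ge3$.
If $m\ge3$ and $t\in J_{m-2}$, then $m\le3(m-2)\le3t/h\le t$, so
$mf(m)\le3tf(t)/h$. Therefore
\begin{equation*}
\sum_{m\ge2}mf(m)\,p_m
\le4df(2)\,\lambda h+3C_\mu\int_{[h,\infty)}tf(t)\,\mu(\mathrm dt).
\end{equation*}
Take $h$ large and then $\lambda_0$ small.
\end{proof}

\subsection{From one scale to the next}
\label{sub:scales}

The two lemmas of this subsection are deterministic. Define
\begin{equation*}
b_0:=1,\qquad b_{n+1}:=2^{dn+2}\,b_n,\qquad
B_n:=[-2^n,2^n]^d\times[-b_n,b_n].
\end{equation*}
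Since $\log_2b_{n+1}=dn(n+1)/2+2(n+1)\ge dn^2/2+1$, we have
\begin{equation}
\label{eq:scales}
f(b_{n+1}/2)\ge2^{2dn}.
\end{equation}
An \emph{$n$-box} is a translate of $B_n$ by a vector of $\ZZ^{d+1}$. For an
$(n+1)$-box $Q$, let $Q^+:=Q+B_{n+1}$ be the concentric box with doubled
sides. It is tiled by
\begin{equation}
\label{eq:children}
4^d\cdot2b_{n+1}/b_n=8\cdot4^d\,2^{dn}
\end{equation}
$n$-boxes, which we call the \emph{children} of $Q$.

\begin{defi}[Witnesses]
\label{defi:witness}
A \emph{witness} for a $0$-box $Q$ is a set $\{S\}$, where $S$ is any stick
that meets $Q$. A \emph{witness} for an $(n+1)$-box $Q$ is either
\begin{enumerate}[(i)]
\item a set $\{S\}$, where $S$ is a stick of length at least $b_{n+1}/2$ that
    meets $Q^+$; or
\item a union $W\cup W'$, where $W$ and $W'$ are witnesses for the same child
    of $Q$ and have no stick in common.
\end{enumerate}
\end{defi}

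\medskip
\noindent
\textbf{Cutting a chain.}
Call a finite chain \emph{$n$-large} if it has at least $2^n$ sticks, or if
the total length of its sticks is at least $b_n$.

\begin{lema}[Cutting]
\label{lema:cut}
Every $n$-large chain that starts in an $n$-box $Q$ contains a witness for
$Q$.
\end{lema}

\begin{proof}
For $n=0$, take the first stick. Assume the statement for $n$, and let
$(S_1,\dots,S_r)$ be an $(n+1)$-large chain that starts in an $(n+1)$-box $Q$.
Sticks have width one, so any initial segment of the chain that is not
$(n+1)$-large lies in $Q^+$.

Let $(S_1,\dots,S_j)$ be the shortest initial segment that is $n$-large. Then
$j\le2^n$, and $S_1,\dots,S_{j-1}$ have total length less than $b_n$. The
stick $S_j$ meets $Q$ if $j=1$, and meets $S_{j-1}\subset Q^+$ otherwise. So
if its length is at least $b_{n+1}/2$, then $\{S_j\}$ is a witness of
type~(i).

Otherwise, since $b_{n+1}\ge4b_n$, the total length of $S_1,\dots,S_j$ is less
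than
\begin{equation*}
b_n+b_{n+1}/2\le b_{n+1}-b_n.
\end{equation*}
Hence $S_j\subset Q^+$, and the rest of the chain has at least
$2^{n+1}-j\ge2^n$ sticks or total length at least $b_n$. Choose a child $Q'$
of $Q$ that contains a point of $S_j\cap S_{j+1}$. Then
\begin{equation*}
(S_j,S_{j-1},\dots,S_1)\qquad\text{and}\qquad(S_{j+1},S_{j+2},\dots,S_r)
\end{equation*}
are $n$-large chains that start in $Q'$ and have no stick in common. Each
contains a witness for $Q'$, and the union of the two is a witness of
type~(ii).
\end{proof}

\medskip
\noindent
\textbf{Counting witnesses.}
Let $u_n$ be the sum of $w(W)$ over all witnesses $W$ for a given $n$-box. The
weight of a stick depends only on its length, so $u_n$ does not depend on the
box.

\begin{lema}[Counting]
\label{lema:count}
Let $K:=18^{d+1}$. If~\eqref{eq:small} holds with $\varepsilon=1/(4K^2)$, then
$u_n\le2^{-dn}$ for all $n\ge0$.
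\end{lema}

\begin{proof}
For positive integers $a$ and $b$, exactly $(2a+1)^d(2b+m+1)$ sticks of length
$m$ meet $[-a,a]^d\times[-b,b]$. Taking $a=b=1$ gives
\begin{equation*}
u_0=3^d\sum_{m\ge2}(m+3)\,p_m\le3^{d+1}\varepsilon.
\end{equation*}
Now let $Q$ be an $(n+1)$-box. Taking $a=2^{n+2}$ and $b=2b_{n+1}$, we see
that for $m\ge b_{n+1}/2$ at most $(9\cdot2^n)^d\cdot10m$ sticks of length $m$
meet $Q^+$. By~\eqref{eq:small} and~\eqref{eq:scales}, the witnesses of
type~(i) have total weight at most
\begin{equation*}
10\cdot9^d\,2^{dn}\sum_{m\ge b_{n+1}/2}m\,p_m
\le\frac{10\cdot9^d\,2^{dn}\,\varepsilon}{f(b_{n+1}/2)}
\le10\cdot9^d\,2^{-dn}\varepsilon.
\end{equation*}
For type~(ii) we have $w(W\cup W')=w(W)\,w(W')$, because $W$ and $W'$ share no
stick. Each child thus contributes at most $u_n^2$, and~\eqref{eq:children}
gives
\begin{equation*}
u_{n+1}\le8\cdot4^d\,2^{dn}u_n^2+10\cdot9^d\,2^{-dn}\varepsilon.
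\end{equation*}
In terms of $v_n:=2^{dn}u_n$, we have shown that
\begin{equation*}
v_0\le K\varepsilon\qquad\text{and}\qquad v_{n+1}\le K(v_n^2+\varepsilon).
\end{equation*}
Since $\varepsilon=1/(4K^2)$, induction yields $v_n\le1/(2K)\le1$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take $h$ and $\lambda_0$ from Lemma~\ref{lema:small} with
$\varepsilon=1/(4K^2)$. Let $\lambda\le\lambda_0$ and $n\ge0$. On
$\{\tau^0=\infty\}$, Lemma~\ref{lema:cover} provides a chain of $2^n$ open
sticks that starts in $S_*\subset B_n$. By Lemma~\ref{lema:cut}, some witness
for $B_n$ then has all its sticks open. The union bound, with
Lemmas~\ref{lema:product} and~\ref{lema:count}, gives
\begin{equation*}
\PP(\tau^0=\infty)\le u_n\le2^{-dn}.
\end{equation*}
Letting $n\to\infty$ shows that $\lambda_c(\mu)\ge\lambda_0>0$. The last
assertion of the theorem holds because $f(t)=o(t^{\alpha-1})$ for every
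$\alpha>1$.
\end{proof}

\begin{remark}
The same $\lambda_0$ works if the renewal processes start at arbitrary
deterministic times $T^x_0\le0$. The only change is in the paragraph after
Definition~\ref{defi:open}, where $k<0$ becomes $k<\lfloor T^x_0/h\rfloor$.
\end{remark}

\end{document}
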